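\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\R^d}}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}

\begin{document}

\title{Trace estimates for symmetric L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symmetric L\'evy process, trace asymptotics, L\'evy bridge, Lipschitz domain}
\subjclass[2020]{Primary 60G51. Secondary 60J35, 35P20}

\begin{abstract}
We find the second term of the small-time asymptotics of the Dirichlet heat trace for every symmetric L\'evy process with bounded densities, on a class of open sets which includes the bounded Lipschitz sets. We determine when this term is a surface integral, and show that it is one for all isotropic processes in dimension at least two. For smooth sets we give uniform remainder bounds with constants depending only on the dimension. No scaling conditions are assumed.
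\end{abstract}

\maketitle

\section{Introduction}

For small times, the heat trace of Brownian motion killed outside an open set $D\subset\Rd$ is governed by the volume $|D|$ and the surface area $|\partial D|$. Van den Berg \cite{vdB} proved this with a uniform error bound for bounded $R$-smooth sets, that is, sets with an inner and an outer tangent ball of radius $R$ at each boundary point. Brown \cite{Br} obtained the asymptotics for Lipschitz domains. The isotropic stable processes were treated by Ba\~nuelos and Kulczycki \cite{BK} and by Ba\~nuelos, Kulczycki and Siudeja \cite{BKS}, and the relativistic stable processes in \cite{BMN,PS}.

Bogdan and Siudeja \cite{BS} considered pure-jump isotropic unimodal L\'evy processes in dimension $d\ge2$ whose exponent $\psi$ satisfies weak lower and upper scaling conditions of orders in $(0,2)$ above a threshold $\theta$. For bounded $R$-smooth $D$ they proved
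\begin{equation}\label{eq:BS}
\big|\tr(t,D)-p_t(0)|D|+C_\HH(t)|\partial D|\big|\le c_\theta\,|D|\,p_t(0)\,T(t)^2/R^2 .
\end{equation}
Here $T(t)$ is a length with $\psi(1/T(t))\approx1/t$, both $R$ and $T(t)$ are less than $1/\theta$, and $c_\theta$ depends on the process. Under the same assumptions on the process, Armstrong \cite{Ar} extended the two-term asymptotics to bounded Lipschitz domains. These are the most general results that we know of.

In this paper we dispense with scaling, unimodality and isotropy. Let $X$ be a symmetric L\'evy process in $\Rd$, $d\ge1$, with exponent
\[
\psi(\xi)=\xi\cdot A\xi+\int(1-\cos\xi\cdot z)\,\nu(dz).
\]
Our only standing assumption is that the first term of the asymptotics is finite:
\begin{equation}\label{eq:ass}
p_t(0)=(2\pi)^{-d}\int e^{-t\psi(\xi)}d\xi<\infty,\qquad t>0.
\end{equation}
Then $X_t$ has a bounded continuous density $p_t$. With $\tau_D$ the first exit time from $D$, put
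\[
r_D(t,x,y)=\E^x\big[\tau_D<t;\ p_{t-\tau_D}(y-X_{\tau_D})\big],\qquad
\tr(t,D)=\int_D\big(p_t(0)-r_D(t,x,x)\big)dx .
\]
For a unit vector $u$ let $\HH_u=\{x:x\cdot u<0\}$ and
\[
C_u(t)=\int_0^\infty r_{\HH_u}(t,-qu,-qu)\,dq .
\]
For isotropic $X$ this does not depend on $u$ and is the coefficient $C_\HH(t)$ in \eqref{eq:BS}.

If $D$ has finite perimeter, we write $\sigma$ for the surface measure on its reduced boundary, $n$ for the outer normal, and $|\partial D|$ for the mass of $\sigma$. Let $\delta(x)=\dist(x,D^c)$ and $\Lambda(r)=|\{x:0<\delta(x)\le r\}|$.

\begin{definition}
An open set $D$ with $0<|D|<\infty$ is \emph{admissible} if it has finite perimeter and $\Lambda(r)/r\to|\partial D|$ as $r\to0$.
\end{definition}

Bounded Lipschitz sets are admissible. More generally, so is every bounded open set whose boundary is a finite union of Lipschitz images of compact subsets of $\R^{d-1}$ and agrees with the reduced boundary up to an $\mathcal H^{d-1}$-null set; see \cite[3.2.39]{Fe2} and \cite[Theorem 5]{ACV}. We define
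\[
m_t(x)=\int_0^t p_s(x)\,p_{t-s}(-x)\,\frac{ds}{s},\qquad g(x)=|D\setminus(D-x)| .
\]
Our main result is the following.

\begin{theorem}\label{th:sym}
For every symmetric L\'evy process satisfying \eqref{eq:ass} and every admissible $D$,
\[
\tr(t,D)=p_t(0)|D|-(1+o(1))\int g(x)\,m_t(x)\,dx,\qquad t\to0 .
\]
\end{theorem}

The second term is not always asymptotic to a surface integral. Theorem~\ref{th:crit} gives a necessary and sufficient condition for this. In the isotropic case the condition always holds if $d\ge2$.

\begin{theorem}\label{th:iso}
Let $d\ge2$, and let $X$ be isotropic and satisfy \eqref{eq:ass}. Then $C_\HH(t)=\int(x_1)_+\,m_t(x)\,dx<\infty$, and for every admissible $D$,
\[
\tr(t,D)=p_t(0)|D|-(1+o(1))\,C_\HH(t)|\partial D|,\qquad t\to0 .
\]
\end{theorem}

This covers processes with a Gaussian part, slowly varying exponents such as that of $\nu(dz)=|z|^{-d}\log_+(1/|z|)\,dz$, and singular L\'evy measures. We also strengthen \eqref{eq:BS}. Recall that $X$ is unimodal if each $p_t$ is radial and radially nonincreasing.

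\begin{theorem}\label{th:unif}
Assume \eqref{eq:ass}. Let $X$ be unimodal and $d\ge2$, or let $X$ be isotropic and $d\ge3$. There is $c=c(d)$ such that for all $R>0$, all bounded $R$-smooth $D$ and all $t>0$,
\begin{equation}\label{eq:unif}
\big|\tr(t,D)-p_t(0)|D|+C_\HH(t)|\partial D|\big|\le c\,\frac{|\partial D|}{R}\,p_t(0)^{1-2/d}.
\end{equation}
\end{theorem}

In the setting of \cite{BS} we have $t\psi(\xi)\le c$ for $|\xi|\le1/T(t)$, so $p_t(0)^{-1/d}\le cT(t)$. Since also $|\partial D|\le d|D|/R$, the bound \eqref{eq:unif} implies \eqref{eq:BS}, for all $t$ and $R$ and with a constant depending only on $d$. The order of \eqref{eq:unif} is attained by Brownian motion in a ball, because of the curvature term \cite{MS}. A version for anisotropic processes is Theorem~\ref{th:moment}.

The remaining assumptions on the process cannot be dropped. In Section~\ref{s:ex} we show that Theorem~\ref{th:sym} fails without symmetry, that the surface formula fails without isotropy, and that \eqref{eq:unif} fails in the plane without unimodality. We do not claim that admissibility of $D$ is necessary.

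Heuristically, $p_t(0)|D|-\tr(t,D)$ measures the loops of $X$ which start in $D$ and leave it. A small loop sees $D$ as a half-space. We show that, up to negligible mass, a large loop consists of one jump and one jump back. The integral in Theorem~\ref{th:sym} counts both kinds correctly.

Computing a boundary term from the mean maximum of a loop is an idea of Kac \cite{Kac} and Widom \cite{Wi}, who used it for truncated convolution operators. Our formula for $C_\HH(t)$ is the continuous-time form of their coefficient. The geometric input is a version of results of Chambolle, Lisini and Lussardi \cite{CLL} and of Kiderlen and Rataj \cite{KR}. The main new step is the control of large loops in the absence of scaling, where pointwise heat kernel estimates are replaced by positivity in the Fourier variable.

The paper is organized as follows. Section~\ref{s:prel} contains preliminaries on sets and loops. In Section~\ref{s:main} we prove the theorems and give the counterexamples. The two technical steps, Propositions~\ref{pr:geo} and~\ref{pr:small}, are proved in Section~\ref{s:tech}.

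\section{Preliminaries}\label{s:prel}

Constants $c$ depend only on $d$, and constants $C$ may also depend on $D$. For a finite measure $\beta$ let $\hat\beta(\xi)=\int e^{i\xi\cdot z}\beta(dz)$. With $t$ given, we write
\[
\langle F\rangle=(2\pi)^{-d}\int F(\xi)\,e^{-t\psi(\xi)}d\xi,\qquad\text{so that}\qquad\langle\hat\beta\rangle=\int p_t\,d\beta .
\]

\subsection{Sets}
Let $D$ be admissible. For a compact set $K\ni0$ let $h_K(u)=\max_{y\in K}y\cdot u$, $\rho=\rho(K)=\max_{y\in K}|y|$, and
\[
D_K=\{x\in D:x+K\not\subset D\},\qquad\Phi(K)=|D_K|,\qquad\Pi(K)=\int h_K(n)\,d\sigma .
\]
Thus $g(x)=\Phi(\{0,x\})$. We abbreviate $\Pi(x)=\Pi(\{0,x\})=\int(x\cdot n)_+d\sigma$. Note that $\Lambda(r)\le Cr$ for all $r>0$, and $\Phi(K)\le\Lambda(\rho)$.

\begin{proposition}\label{pr:geo}
There is a bounded nondecreasing function $\omega$ with $\omega(0+)=0$ such that $|\Phi(K)-\Pi(K)|\le\rho\,\omega(\rho)$ for all compact $K\ni0$.
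\end{proposition}

The proof is in Section~\ref{s:geo}. The function $g$ is even and subadditive, so
\[
g(x)\le\lim_{k\to\infty}k\,g(x/k)=\Pi(x)\le|\partial D||x|,
\]
and $g$ is Lipschitz. It is positive off the origin and tends to $|D|$ at infinity. Hence $\Pi(x)\approx|x|$ and $g(x)\approx|x|\wedge1$. Since $\Phi(K)\ge g(y)$ and $\Pi(K)\ge\Pi(y)$ for $y\in K$, we get
\begin{equation}\label{eq:comp}
\Phi(K)\approx\rho\wedge1,\qquad\Pi(K)\approx\rho ,
\end{equation}
with constants depending on $D$.

\subsection{Loops}
Fix $t>0$ and let $X$ start at $0$. By the construction of Markov bridges \cite[Proposition 1]{FPY}, for each $y$ there is a unique measure on c\`adl\`ag paths on $[0,t]$ which is carried by $\{X_{t-}=X_t=y\}$ and has density $p_{t-s}(y-X_s)$ with respect to the law of $X$ on $[0,s]$, for each $s<t$. Its mass is $p_t(y)$. We call it the bridge measure to $y$.

For $y=0$ we denote this measure, and the integral with respect to it, by $\LL$. Under $\LL$ the variable $X_s$ has density $p_s(x)p_{t-s}(-x)$, so
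\begin{equation}\label{eq:mt}
\int f(x)\,m_t(x)\,dx=\int_0^t\LL f(X_s)\,\frac{ds}s,\qquad f\ge0 .
\end{equation}
From now on $K$ is the closure of the range of the loop, $\rho=\rho(K)$, and
\[
\ell=\ell(t)=\LL[\rho\wedge1]\in(0,\infty).
\]

\begin{lemma}\label{le:loop}
We have $p_t(0)|D|-\tr(t,D)=\LL\Phi(K)$ and $C_u(t)=\LL h_K(u)$.
\end{lemma}

\begin{proof}
Let $D$ be any open set and $x\in D$. By quasi-left continuity, the first time $\tau$ at which $x+X_s$ or $x+X_{s-}$ lies outside $D$ is almost surely the exit time of $x+X$ from $D$. For $s<t$ the strong Markov property gives
\[
\LL(\tau\le s)=\E^x[\tau_D\le s;\ p_{t-s}(x-X_s)]=\E^x[\tau_D\le s;\ p_{t-\tau_D}(x-X_{\tau_D})].
\]
Letting $s\uparrow t$ we get $r_D(t,x,x)=\LL(x+K\not\subset D)$. In particular $r_{\HH_u}(t,-qu,-qu)=\LL(h_K(u)\ge q)$. Both claims follow by integration.
\end{proof}

\subsection{Large and small jumps}\label{s:jumps}
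Fix $0<\eps\le1$. Let $\mu$ be the restriction of $\nu$ to $\{|z|>\eps\}$ and let $\lambda$ be its mass. Let $z_1,\dots,z_N$ be the jumps of $X$ on $[0,t]$ of size greater than $\eps$, in chronological order, and put $J=\max|z_i|$, with $J=0$ if $N=0$. Let $Z_s$ be the sum of those which occur by time $s$, and let
\[
Y=X-Z,\qquad Y^*=\sup_{s\le t}|Y_s| .
\]
Before conditioning, $Y$ and $Z$ are independent L\'evy processes with exponents $\psi_Y$ and $\psi_Z=\lambda-\hat\mu$. Since $\psi_Z$ is bounded, $Y$ satisfies \eqref{eq:ass}.

The restriction of $\LL$ to $\{N=k\}$ can be described as follows.
\begin{itemize}
\item The jumps $z_1,\dots,z_k$ are chosen according to $e^{-\lambda t}t^k\mu^{\otimes k}/k!$.
\item Their times are independent of everything else, and are the order statistics of $k$ independent uniform variables on $[0,t]$.
\item The path $Y$ is chosen according to its bridge measure to $-(z_1+\dots+z_k)$.
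\end{itemize}
Indeed, the sum of these measures over $k$ has the defining properties of $\LL$. A jump of size $r$ forces $\rho\ge r/2$, so
\begin{equation}\label{eq:J}
\LL(J>r)\le2\ell/r,\qquad0<r\le1 .
\end{equation}

\begin{lemma}\label{le:large}
For fixed $\eps$ we have $\LL[N;N\ge3]=o(\ell)$ as $t\to0$. For bounded even $f\ge0$,
\begin{equation}\label{eq:pair}
\LL\sum_{i\ne j}f(z_i)f(z_j)=t^2\big\langle(\widehat{f\mu})^2\big\rangle .
\end{equation}
\end{lemma}

\begin{proof}
By Fourier inversion,
\[
\LL(N=k)=e^{-\lambda t}\frac{t^k}{k!}(2\pi)^{-d}\int\hat\mu^k\,e^{-t\psi_Y}d\xi .
\]
By symmetry $\hat\mu$ is real, so $\hat\mu^k\le\lambda^{k-2}\hat\mu^2$ for $k\ge2$. Thus $\LL(N=k)\le2(\lambda t)^{k-2}\LL(N=2)/k!$, and by \eqref{eq:J},
\[
\LL[N;N\ge3]\le2(e^{\lambda t}-1)\,\LL(N=2)\le4(e^{\lambda t}-1)\ell/\eps .
\]
The same inversion shows that the left side of \eqref{eq:pair} equals
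\[
e^{-\lambda t}\sum_{k\ge2}\frac{t^k}{(k-2)!}(2\pi)^{-d}\int(\widehat{f\mu})^2\hat\mu^{k-2}e^{-t\psi_Y}d\xi ,
\]
and it remains to sum the series.
\end{proof}

The next estimate replaces the scaling conditions. It is proved in Section~\ref{s:small}.

\begin{proposition}\label{pr:small}
We always have $\LL(Y^*)^2<\infty$. If $t\big(2\tr A+\int_{|z|\le\eps}|z|^2\nu(dz)\big)\le\eps^2$, then
\[
\LL|Y_s|^2\le c\,\eps\ell\,s/t\quad(0\le s\le t),\qquad\LL(Y^*)^2\le c\,\eps\ell .
\]
\end{proposition}

\subsection{Exchangeability}
Cut $[0,t]$ into $k$ equal blocks and permute the corresponding pieces of the increment process. This preserves $\LL$, as one sees from the finite-dimensional densities. It leaves $N$ and $J$ unchanged, and it permutes the pieces of $Y$ in the same way. The next two lemmas are standard consequences.

\begin{lemma}\label{le:mart}
Let $W=X$ or $W=Y$, and suppose that $\LL|W_{t/2}|^2<\infty$. Then
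\[
\LL\sup_{s\le t}|W_s|^2\le c\,\LL|W_{t/2}|^2,\qquad
\LL\sum_k|W_{T_{k+1}}-W_{T_k}|^2\le c\,\LL|W_{t/2}|^2
\]
for all stopping times $0=T_0\le T_1\le\dots\le t/2$ of $W$.
\end{lemma}

\begin{proof}
Let $M_s=(W_t-W_s)/(t-s)$ for $s\le t/2$, so that $\LL|M_{t/2}|^2=4t^{-2}\LL|W_{t/2}|^2$. If $s/t$ is dyadic, averaging over the permutations of the blocks after $s$ shows that $M_s$ is the conditional mean of $M_{t/2}$ given $W_t$ and $(W_r)_{r\le s}$. By right continuity, $M$ is a square integrable martingale. For $a\le b\le t/2$,
\[
W_b-W_a=(b-a)M_a-(t-b)(M_b-M_a).
\]
Doob's inequality and the orthogonality of martingale increments give the second bound, and the first one on $[0,t/2]$. To finish, exchange the two halves of $[0,t]$.
\end{proof}

\begin{lemma}\label{le:kac}
If the event $E$ is determined by $N$ and $J$, then for every unit vector $u$,
\[
\LL[h_K(u);E]=\int_0^t\LL[(X_s\cdot u)_+;E]\,\frac{ds}s .
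\]
In particular,
\begin{equation}\label{eq:Cu}
C_u(t)=\int(x\cdot u)_+m_t(x)\,dx,\qquad\int C_n(t)\,d\sigma=\LL\Pi(K)=\int\Pi(x)\,m_t(x)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $N$ and $J$ are bounded on $E$. Then $\rho\le Y^*+NJ$ is integrable on $E$, and $f(s)=\LL[(X_s\cdot u)_+;E]$ is right continuous. Kac's identity \cite{Kac} says that, for the partial sums $S_j$ of $k$ real numbers, $\max_{j\le k}(S_j)_+$ and $\sum_{j\le k}(S_j)_+/j$ have the same average over all orderings of the numbers. Hence
\[
\LL\Big[\max_{j\le k}(X_{jt/k}\cdot u)_+;E\Big]=\sum_{j=1}^k\frac{f(jt/k)}j .
\]
For grid points $s<s'$, the vector $X_{s'}/s'$ is the average of $X_s/s$ over the permutations of the blocks before $s'$. By convexity $f(s)/s$ is nonincreasing on each grid, hence on $(0,t)$. So the Riemann sums on the right converge to $\int_0^tf(s)\,ds/s$ as $k\to\infty$ along powers of $2$. The left side converges to $\LL[h_K(u);E]$. Finally, \eqref{eq:Cu} follows from Lemma~\ref{le:loop} and \eqref{eq:mt}.
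\end{proof}

\section{Proofs of the main results}\label{s:main}

\subsection{Symmetric processes}

\begin{proof}[Proof of Theorem~\ref{th:sym}]
Let $\Phi=\Phi(K)$ and $\Gamma=\int_0^tg(X_s)\,ds/s$. By \eqref{eq:comp}, $\LL\Phi\approx\ell$. In view of Lemma~\ref{le:loop} and \eqref{eq:mt}, it suffices to prove that $\LL[\Phi-\Gamma]=o(\ell)$.

Fix $0<\eps<\eta<1/3$ and take $t$ as in Proposition~\ref{pr:small}. Put $\Upsilon=Y^*+\int_0^t|Y_s|\,ds/s$. The proposition and Minkowski's inequality give
\begin{equation}\label{eq:Ups}
\LL\Upsilon^2\le c\,\eps\ell,\qquad\int_0^t\LL|Y_s|^2\,\frac{ds}s\le c\,\eps\ell .
\end{equation}
We split the loops into three classes:
\[
E_1=\{N\le2,\ J\le\eta\},\qquad E_2=\{N\le2,\ J>\eta\},\qquad E_3=\{N\ge3\}.
\]

\emph{Small loops.} On $E_1$ we have $|X_s|\le2\eta+|Y_s|$. So $|X_s|>3\eta$ implies $|Y_s|>\eta$ and $|X_s|\le3|Y_s|^2/\eta$. Likewise, $\rho>3\eta$ implies $\rho\le3(Y^*)^2/\eta$. In particular $\LL[\rho;E_1]\le c\ell$. By Proposition~\ref{pr:geo}, on $E_1$,
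\[
|\Phi-\Pi(K)|\le\omega(3\eta)\rho+C(Y^*)^2/\eta,\qquad|g(X_s)-\Pi(X_s)|\le\omega(3\eta)|X_s|+C|Y_s|^2/\eta .
\]
Lemma~\ref{le:kac} gives
\[
\int_0^t\LL[\Pi(X_s);E_1]\,\frac{ds}s=\LL[\Pi(K);E_1]\le C\ell .
\]
Since $|X_s|\le C\Pi(X_s)$, these facts and \eqref{eq:Ups} yield
\begin{equation}\label{eq:E1}
\big|\LL[\Phi-\Gamma;E_1]\big|\le C\big(\omega(3\eta)+\eps/\eta\big)\ell .
\end{equation}

\emph{A jump and a return.} On $E_2$ the process $Z$ takes only the values $0$, $z_1$ and $Z_t=-Y_t$. Therefore $K$ lies within distance $2Y^*$ of $\{0,z_1\}$. If $x\in D_K$, then either $x+z_1\notin D$, or one of the points $x$, $x+z_1$ lies in $\{0<\delta\le2Y^*\}$. Also, $K$ contains a point within distance $Y^*$ of $z_1$. Hence
\[
g(z_1)-CY^*\le\Phi\le g(z_1)+2\Lambda(2Y^*),\qquad\text{so}\qquad|\Phi-g(z_1)|\le CY^* .
\]
Next, $\Gamma$ differs from $\int_0^tg(Z_s)\,ds/s$ by at most $C\Upsilon$. We average the last integral over the jump times. For $N=1$ the result is $g(z_1)$. For $N=2$ it is
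\[
g(z_1)\int_0^12v(1-v)\,\frac{dv}v+g(Y_t)\int_0^1v^2\,\frac{dv}v=g(z_1)+\tfrac12g(Y_t),
\]
and $g(Y_t)\le CY^*$. By the Cauchy--Schwarz inequality, \eqref{eq:J} and \eqref{eq:Ups},
\begin{equation}\label{eq:E2}
\big|\LL[\Phi-\Gamma;E_2]\big|\le C\,\LL[\Upsilon;E_2]\le C\sqrt{\eps/\eta}\;\ell .
\end{equation}

\emph{Three or more jumps.} Let $N_s$ be the number of large jumps up to time $s$. Then $g(X_s)\le C|Y_s|+|D|N_s$ and $\LL[N_s;E_3]=(s/t)\LL[N;E_3]$. Since $\Phi\le|D|$, Lemma~\ref{le:large} and \eqref{eq:Ups} give
\[
\LL[\Phi+\Gamma;E_3]\le C\,\LL[N;E_3]+C\big(\eps\ell\,\LL(E_3)\big)^{1/2}=o(\ell).
\]
We add this to \eqref{eq:E1} and \eqref{eq:E2}, divide by $\ell$, and let $t\to0$, then $\eps\to0$, and then $\eta\to0$.
\end{proof}

\subsection{The surface term}
We say that the \emph{surface formula} holds for $D$ if $\int C_n(t)\,d\sigma$ is finite for small $t$ and
\[
\tr(t,D)=p_t(0)|D|-(1+o(1))\int C_n(t)\,d\sigma,\qquad t\to0 .
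\]

\begin{theorem}\label{th:crit}
For a symmetric L\'evy process satisfying \eqref{eq:ass}, the following are equivalent.
\begin{enumerate}
\item[(i)] The surface formula holds for all admissible sets.
\item[(ii)] The surface formula holds for all balls.
\item[(iii)] For every $\eta>0$, $\int_{|x|>\eta}|x|\,m_t(x)\,dx=o\big(\int_{|x|\le\eta}|x|\,m_t(x)\,dx\big)$ as $t\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{th:sym}, $\int g\,m_t$ is finite for small $t$, and hence so is $\int_{|x|\le\eta}|x|\,m_t$. By the same theorem and \eqref{eq:Cu}, the surface formula for $D$ means that $\int\Pi\,m_t$ is finite and $\int(\Pi-g)m_t=o(\int\Pi\,m_t)$.

We have $0\le\Pi(x)-g(x)\le|x|\,\omega(|x|)$ and $\Pi(x)\approx|x|$. So (iii) implies (i), which implies (ii).

Now let $D$ be a ball of diameter $\eta/2$. Then $\Pi(x)/|x|$ is the measure of the projection of $D$ onto $x^\perp$, so $g(x)\le|D|\le\Pi(x)/2$ for $|x|>\eta$. Thus (ii) gives $\int_{|x|>\eta}\Pi\,m_t=o(\int\Pi\,m_t)$, and (iii) follows.
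\end{proof}

Together with \eqref{eq:Cu}, case (a) of the next result is Theorem~\ref{th:iso}.

\begin{theorem}\label{th:cases}
Let $d\ge2$, and let $X$ be symmetric and satisfy \eqref{eq:ass}. In each of the following cases $C_u(t)<\infty$ for all $u$ and $t$, and the surface formula holds for all admissible sets.
\begin{enumerate}
\item[(a)] $X$ is isotropic.
\item[(b)] $\nu$ has a density, and $\int_{|z|>\eps}|z|\,\nu(z)^2dz<\infty$ for every $\eps>0$.
\item[(c)] $X$ is $\alpha$-stable, $0<\alpha<2$, with an arbitrary spectral measure.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{le:loop}, Proposition~\ref{pr:geo}, \eqref{eq:comp} and \eqref{eq:Cu}, it suffices to show that
\begin{equation}\label{eq:goal}
\LL\rho<\infty\qquad\text{and}\qquad\LL[\rho\,\omega(\rho)]=o(\LL\rho).
\end{equation}
Fix $\eps$ and let $Q=\sum_{i\ne j}|z_i|^{1/2}|z_j|^{1/2}$. The sizes of the large jumps other than the largest one add up to at most $Q/2$. Since $\sum z_i=-Y_t$, the largest one has size at most $Q/2+Y^*$. Therefore
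\begin{equation}\label{eq:rhoQ}
\rho\le Q+2Y^* .
\end{equation}
Let $f_k(z)=|z|^{1/2}\1_{|z|\le k}$. By \eqref{eq:pair} and monotone convergence, $\LL Q=t^2\lim_k\langle(\widehat{f_k\mu})^2\rangle$.

We use the Hardy inequality $\int|\xi|^{-1}|\hat f|^2d\xi\le c\int|x||f|^2dx$, valid for $d\ge2$ \cite{He}. For $f=p_{t/2}$ it gives
\begin{equation}\label{eq:hardy}
\langle|\xi|^{-1}\rangle\le c\,\LL|X_{t/2}|\le c\,\LL\rho .
\end{equation}
The left side is finite, and it tends to infinity as $t\to0$.

Let $\Omega(|\xi|)$ be the Fourier transform of the uniform distribution on the unit sphere. Then $|\Omega(v)|\le cv^{-1/2}$. In case (a) it follows that
\[
|\widehat{f_k\mu}(\xi)|\le\int|z|^{1/2}\,|\Omega(|\xi||z|)|\,\mu(dz)\le c\lambda|\xi|^{-1/2},
\]
so $\LL Q\le c\lambda^2t^2\langle|\xi|^{-1}\rangle$. In case (b), Plancherel's theorem gives $\LL Q\le t^2\int_{|z|>\eps}|z|\nu(z)^2dz$. In both cases $\LL\rho<\infty$ by \eqref{eq:rhoQ}, and $\LL Q=o(\LL\rho)$ by \eqref{eq:hardy}.

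Since $\rho\le\max(2Q,4Y^*)$, Proposition~\ref{pr:small} now gives, for each $\eta>0$,
\[
\LL[\rho;\rho>\eta]\le2\,\LL Q+16\,\LL(Y^*)^2/\eta\le\big(o(1)+c\eps/\eta\big)\LL\rho .
\]
As $\eps$ is arbitrary, $\LL[\rho;\rho>\eta]=o(\LL\rho)$. This proves \eqref{eq:goal} in cases (a) and (b).

In case (c), by self-similarity and dominated convergence, \eqref{eq:goal} follows once $\LL\rho<\infty$ for $t=1$. Take $\eps=1$. In polar coordinates $\widehat{f_k\mu}(\xi)=\int\hat\kappa_k(\xi\cdot u)\,\Sigma(du)$, where $\Sigma$ is a finite measure on the sphere. The functions $\kappa_k(r)=|r|^{-1/2-\alpha}\1_{1<|r|\le k}$ are bounded in $L^2(\R)$. By \eqref{eq:ass}, $\psi(\xi)/|\xi|^\alpha$ is bounded below, so the integrals of $e^{-\psi}$ over hyperplanes are bounded. Hence $\langle\hat\kappa_k(\xi\cdot u)^2\rangle$ is bounded in $k$ and $u$. Thus $\LL Q<\infty$, and \eqref{eq:rhoQ} applies.
\end{proof}

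\subsection{Smooth sets}

\begin{theorem}\label{th:moment}
Let $X$ be symmetric and satisfy \eqref{eq:ass}, and let $D$ be bounded and $R$-smooth. For all $t>0$,
\[
\Big|\tr(t,D)-p_t(0)|D|+\int C_n(t)\,d\sigma\Big|\le c\,\frac{|\partial D|}R\int|x|^2p_{t/2}(x)^2dx .
\]
\end{theorem}

\begin{proof}
The last integral is $\LL|X_{t/2}|^2$, and we may assume that it is finite. The left side is $|\LL[\Phi(K)-\Pi(K)]|$.

We use normal coordinates \cite{Fe1}. The map $(z,q)\mapsto x=z-qn(z)$ is a bijection of $\partial D\times(0,R)$ onto $\{0<\delta<R\}$, with $\delta(x)=q$. Its Jacobian lies between $(1-q/R)^{d-1}$ and $(1+q/R)^{d-1}$. In particular $\Lambda(R/4)\le c|\partial D|R$ and $|\partial D|\le d|D|/R$.

Suppose first that $\rho\le R/4$. Points of $D_K$ have $q\le\rho$. For $q\le\rho$ and $y\in K$ the vector $v=x+y-z$ satisfies $|v|\le2\rho$ and $v\cdot n=y\cdot n-q$. The point $x+y$ lies in the inner ball at $z$ if $v\cdot n<-2\rho^2/R$, and in the outer ball if $v\cdot n>2\rho^2/R$. So $x\in D_K$ if $q<h_K(n)-2\rho^2/R$, and $x\notin D_K$ if $q>h_K(n)+2\rho^2/R$. Integration gives
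\begin{equation}\label{eq:smooth}
|\Phi(K)-\Pi(K)|\le c|\partial D|\rho^2/R .
\end{equation}

Now let $\rho>R/4$. Then $\Pi(K)\le4|\partial D|\rho^2/R$. To bound $\Phi(K)$, let $K'$ and $K''$ be the closed ranges of $X_s$ and of $X_{t/2+s}-X_{t/2}$ for $s\le t/2$. Then $\Phi(K)\le\Phi(K')+\Phi(K'')$. Define $T_0=0$ and
\[
T_{k+1}=\inf\{s>T_k:|X_s-X_{T_k}|>R/4\}\wedge(t/2).
\]
Put $\Delta_k=X_{T_{k+1}}-X_{T_k}$ and $V'=\sum|\Delta_k|^2$. The first index $k^*$ with $T_{k^*}=t/2$ satisfies $k^*\le1+16V'/R^2$.

If $x\in D_{K'}$, then either some point $x+X_{T_k}$ lies in $\{0<\delta\le R/4\}$, or for some $k$ we have $x+X_{T_k}\in D$ and $x+X_{T_{k+1}}\notin D$. Since $g(\Delta)\le|\partial D|(R+|\Delta|^2/R)$,
\[
\Phi(K')\le(k^*+1)\Lambda(R/4)+\sum_{k<k^*}g(\Delta_k)\le c|\partial D|(R+V'/R).
\]
The same holds for $K''$, with a variable $V''$ distributed as $V'$. Together with \eqref{eq:smooth}, this shows that for all loops
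\[
|\Phi(K)-\Pi(K)|\le c|\partial D|(\rho^2+V'+V'')/R .
\]
Lemma~\ref{le:mart} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unif}]
Let $f=p_{t/2}$, so that $\int f=1$ and $\int f^2=p_t(0)$. By Theorem~\ref{th:moment} it suffices to show that $\int|x|^2f^2\le c\,p_t(0)^{1-2/d}$.

If $X$ is unimodal, then $|x|^df(x)\le c$. For $d\ge2$, Jensen's inequality for the probability measure $f\,dx$ gives
\[
\int|x|^2f^2\le c\int f^{1-2/d}f\le c\Big(\int f^2\Big)^{1-2/d}.
\]

Let $X$ be isotropic and $d\ge3$. Then $\psi(\xi)=a|\xi|^2+\int(1-\Omega(|\xi||z|))\,\nu(dz)$ with $a\ge0$. The Bessel function bound $|\Omega'(v)|\le c(v\wedge v^{-(d-1)/2})$ gives
\[
v|\Omega'(v)|\le c(v^2\wedge1)\le c(1-\Omega(v)).
\]
Hence $\psi$ is $C^1$ off the origin and $|\xi||\nabla\psi(\xi)|\le c\psi(\xi)$.

The set $B_k=\{k-1\le t\psi<k\}$ has measure at most $ce^kp_t(0)$. By comparison with a ball of the same measure, $\int_{B_k}|\xi|^{-2}d\xi\le c|B_k|^{1-2/d}$. Therefore
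\[
\int|\nabla\hat f|^2d\xi\le c\int|\xi|^{-2}(t\psi)^2e^{-t\psi}d\xi\le c\sum_{k\ge1}k^2e^{-2k/d}\,p_t(0)^{1-2/d}.
\]
The series converges, and Plancherel's theorem finishes the proof.
\end{proof}

\subsection{Counterexamples}\label{s:ex}
Let $d=2$ and let $D$ be a disc of diameter $1/2$. Let $X^0$ be the isotropic $\alpha$-stable process, with density $p^0_t$ and loop measure $\LL^0$. Here the implied constants may depend on $\alpha$. Recall that $p_t^0(0)\approx t^{-2/\alpha}$ and $p^0_t(x)=O(t)$ for $|x|\ge1$. By scaling, $\LL^0\rho\approx t^{1/\alpha}p_t^0(0)$.

We obtain $X$ by adding to $X^0$ an independent compound Poisson process with a singular L\'evy measure $\mu_0$ on $\{|z|\ge1\}$, of mass $\lambda_0$. Lemma~\ref{le:loop}, formula \eqref{eq:mt} and the description of $\LL$ in Section~\ref{s:jumps} do not use symmetry, and that description also applies to the added jumps.

On loops with no added jump, $\LL=e^{-\lambda_0t}\LL^0$. The other loops have total mass
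\[
a(t)=e^{-\lambda_0t}\sum_{k\ge1}\frac{t^k}{k!}\,p^0_t*\mu_0^{*k}(0).
\]
They contain two points at distance at least $1$, so they satisfy $\Phi(K)=|D|$ and $\Pi(K)\ge1/2>2|D|$. In particular,
\begin{equation}\label{eq:ex}
p_t(0)|D|-\tr(t,D)=|D|\,a(t)+O\big(t^{1/\alpha}p^0_t(0)\big).
\end{equation}

\emph{The surface formula can fail for symmetric processes.} Let $\mu_0$ have unit atoms at $\pm e_1$, and let $\alpha<1/2$. Then $a(t)\sim t^2p_t^0(0)$, so \eqref{eq:ex} is asymptotic to $|D|a(t)$. However, $\int C_n(t)\,d\sigma\ge2|D|a(t)$.

\emph{The bound \eqref{eq:unif} can fail for isotropic processes in the plane.} Let $\mu_0$ be the uniform distribution on the unit circle, and let $\alpha<1/2$. By the asymptotics of the Bessel function $\Omega$, the term $k=2$ of $a(t)$ is comparable to
\[
t^2\int\Omega(|\xi|)^2e^{-t|\xi|^\alpha}d\xi\approx t^{2-1/\alpha}.
\]
Theorem~\ref{th:unif} applies to $X^0$, so $\LL[\Pi(K)-\Phi(K)]\ge|D|a(t)-O(1)\to\infty$. But the right side of \eqref{eq:unif} is constant when $d=2$.

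\emph{Theorem~\ref{th:sym} can fail without symmetry.} Let $\mu_0$ have unit atoms at $e_1$ and $-2e_1$, and let $\alpha<1/3$. One or two added jumps cannot sum to zero, so $a(t)\sim t^3p_t^0(0)/2$. Again \eqref{eq:ex} is asymptotic to $|D|a(t)$.

All but a fraction $o(1)$ of the mass $a(t)$ comes from loops with three added jumps which sum to zero and with $\sup|X^0_s|\le1/2$. For such loops $g(X_s)=|D|$ between the first and the last added jump. Hence
\[
\liminf_{t\to0}\frac{\int g\,m_t}{|D|\,a(t)}\ge\int_0^1\big(1-v^3-(1-v)^3\big)\frac{dv}v=\frac32 .
\]

\section{Proofs of Propositions~\ref{pr:geo} and \ref{pr:small}}\label{s:tech}

\subsection{Small jumps: Proposition~\ref{pr:small}}\label{s:small}
By Section~\ref{s:jumps} and Fourier inversion, for $0<s<t$,
\begin{equation}\label{eq:char}
\LL e^{i\zeta\cdot Y_s+i\zeta'\cdot(Y_t-Y_s)}=(2\pi)^{-d}\int e^{-s\psi_Y(\xi+\zeta)-(t-s)\psi_Y(\xi+\zeta')-t\psi_Z(\xi)}d\xi .
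\end{equation}
The function $\psi_Y\ge0$ is smooth, and its derivatives of order two and higher are bounded. So $|\nabla\psi_Y|^2$ is bounded by a multiple of $\psi_Y$. Also, $\sqrt{\psi_Y}$ is subadditive. Hence, for $|\zeta|,|\zeta'|\le1$, each derivative of the integrand in $(\zeta,\zeta')$ is bounded by a multiple of the integrable function $e^{-t\psi_Y(\xi)/4}$.

It follows that all moments are finite and may be computed by differentiation. In particular,
\begin{equation}\label{eq:var}
\LL|Y_s|^2=\big\langle s\Delta\psi_Y-s^2|\nabla\psi_Y|^2\big\rangle\le s\langle\Delta\psi_Y\rangle .
\end{equation}
By Lemma~\ref{le:mart}, $\LL(Y^*)^2\le c\,t\langle\Delta\psi_Y\rangle<\infty$. It remains to prove, under the condition on $t$, that
\begin{equation}\label{eq:key}
t\langle\Delta\psi_Y\rangle\le c\,\eps\ell .
\end{equation}

Fix a coordinate $j$, and let $U$ be the $j$th coordinate of $2Y_{t/2}-Y_t$. Let $\nu_\eps=\nu-\mu$. Taking $s=t/2$ and $\zeta=-\zeta'=ve_j$ in \eqref{eq:char}, we get
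\[
\LL e^{ivU}=\Big\langle\exp\Big(-tA_{jj}v^2-t\int(1-\cos vz_j)\cos(\xi\cdot z)\,\nu_\eps(dz)\Big)\Big\rangle .
\]
Consider the symmetric nonnegative measures
\[
\beta_2=2tA_{jj}\delta_0+tz_j^2\nu_\eps,\qquad\beta_4=tz_j^4\nu_\eps,\qquad\beta_6=tz_j^6\nu_\eps ,
\]
where $\delta_0$ is the unit mass at the origin. Put $b_k=\hat\beta_k$ and $a_k=\LL U^k$. Differentiation gives
\[
a_2=\langle b_2\rangle,\qquad a_4=\langle3b_2^2+b_4\rangle,\qquad a_6=\langle15b_2^3+15b_2b_4+b_6\rangle .
\]

We have $\beta_4\le\eps^2\beta_2$ and $\beta_6\le\eps^2\beta_4$. Since $\langle\hat\beta\rangle=\int p_t\,d\beta$ is monotone in $\beta$,
\[
\langle b_2b_4\rangle\le\eps^2\langle b_2^2\rangle,\qquad0\le\langle b_6\rangle\le\eps^2\langle b_4\rangle .
\]
The function $b_2$ is real, and $|b_2|\le\eps^2$ by the condition on $t$. Since $e^{-t\psi}>0$, we also get $\langle b_2^3\rangle\le\eps^2\langle b_2^2\rangle$. Thus $a_6\le10\eps^2a_4$. As $a_4^2\le a_2a_6$, we conclude that $a_4\le10\eps^2a_2$. Therefore
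\[
a_2\le\LL[U^2;|U|\le5\eps]+\frac{a_4}{25\eps^2}\le25\eps\,\LL[|U|\wedge\eps]+\frac25a_2 .
\]

If $N=0$, then $Y=X$ and $|U|\le2\rho$. If $N\ge1$, then $\eps\le2\rho$. In both cases $|U|\wedge\eps\le2(\rho\wedge1)$, so $a_2\le c\eps\ell$. Finally $b_2=t\,\partial_j^2\psi_Y$, and summing over $j$ gives \eqref{eq:key}. \qed

\subsection{Erosion by a small set: Proposition~\ref{pr:geo}}\label{s:geo}
For fixed $K$ and dilations $rK$, results of this type are proved in \cite{CLL,KR}. We need uniformity in $K$, and we give a direct proof. Both $\Phi(K)$ and $\Pi(K)$ are at most $C\rho$. So it suffices to show that $\Phi(K)-\Pi(K)=o(r)$, uniformly in $K$, as $r=\rho(K)\to0$.

Fix $0<\eta\le1/4$ and a finite $\eta$-net $\mathcal N\ni0$ of the closed unit ball. Let
\[
F=\{y\in\mathcal N:\dist(ry,K)\le\eta r\}.
\]
Then $0\in F$, the Hausdorff distance between $K$ and $rF$ is at most $\eta r$, and $|\Pi(K)-r\Pi(F)|\le\eta r|\partial D|$. There are only finitely many possible sets $F$, so we may treat $F$ as fixed.

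\emph{Lower bound.} By the regularity of $\sigma$ there are $\chi_y\in C_c^\infty(\Rd)$, $y\in F$, with $\chi_y\ge0$, $\sum\chi_y\le1$ and $\sum\int\chi_y\,y\cdot n\,d\sigma\ge\Pi(F)-\eta$. For each $y\in F$ choose $y'\in K$ with $|y'-ry|\le\eta r$. Since $\1_{D_K}(x)\ge\1_D(x)-\1_D(x+y')$, the Gauss--Green formula gives
\[
\Phi(K)\ge\sum_y\int_D\big(\chi_y(x)-\chi_y(x-y')\big)dx=\sum_y\int\chi_y\,y'\cdot n\,d\sigma+O(r^2).
\]
Hence $\Phi(K)\ge\Pi(K)-C\eta r-O(r^2)$.

\emph{Upper bound.} Let $0<\gamma<1$. Choose a smooth compactly supported vector field $e$ with $|e|\le1$ and $\int(1-e\cdot n)\,d\sigma\le\gamma$. Then $\int|e-n|\,d\sigma\le C\sqrt\gamma$. Put $G=1+e\cdot\nabla\delta$, so that $|\nabla\delta+e|^2\le2G$ almost everywhere.

Let $\varphi$ be Lipschitz with values in $(0,2]$, and let $v=\min(\delta/r,\varphi)$. Then
\[
-\int v\operatorname{div}e=\frac1r\int_{\{0<\delta<r\varphi\}}e\cdot\nabla\delta+\int_{\{\delta\ge r\varphi\}}e\cdot\nabla\varphi .
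\]
As $r\to0$ we have $v\to\varphi\1_D$, and $\int_D\operatorname{div}(\varphi e)=\int\varphi\,e\cdot n\,d\sigma$. Therefore
\begin{equation}\label{eq:layer}
|\{0<\delta<r\varphi\}|=\int_{\{0<\delta<r\varphi\}}G+r\int\varphi\,e\cdot n\,d\sigma+o(r).
\end{equation}
Let $S=\{0<\delta<2r\}$. By admissibility, $|S|=2r|\partial D|+o(r)$. So \eqref{eq:layer} with $\varphi=2$ gives $\int_SG\le2\gamma r+o(r)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:tilt}
\int_S|\nabla\delta+e|\le C\sqrt\gamma\,r+o(r).
\end{equation}
Now take $\varphi=h_F(e)+4\eta$. Then \eqref{eq:layer} gives
\begin{equation}\label{eq:near}
|\{0<\delta<r\varphi\}|\le r\Pi(F)+C(\eta+\sqrt\gamma)r+o(r).
\end{equation}

It remains to estimate the measure of the set of $x\in D_K$ with $\delta(x)\ge r\varphi(x)$. For such $x$ we have $\delta(x)\le r$, and $\delta(x+ry)\le\eta r$ for some $y\in F$. Let $s_0\le1$ be the first $s$ with $\delta(x+sry)=\eta r$. The points $x+sry$, $0\le s<s_0$, lie in $S$. For almost every $x$ we may integrate $\nabla\delta$ along this segment, which gives
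\[
\delta(x)-\eta r\le r\,h_F(e(x))+r^2\operatorname{Lip}(e)+r\int_0^1\big(|\nabla\delta+e|\1_S\big)(x+sry)\,ds .
\]
For small $r$ the last integral is therefore at least $2\eta$. By Markov's inequality, Fubini's theorem and \eqref{eq:tilt}, the set of such $x$ has measure at most $C\,\#\mathcal N\,\eta^{-1}\sqrt\gamma\,r+o(r)$.

We add this to \eqref{eq:near} and choose $\gamma$ small in terms of $\eta$. The result is $\Phi(K)\le\Pi(K)+C\eta r+o(r)$. Since $\eta$ is arbitrary, the proof is complete. \qed

\end{document}
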